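\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Explicit Expanding Expanders without Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Schapira, and Valadarsky showed how to grow a $d$-regular expander deterministically, one vertex at a time, keeping the edge expansion above $\frac d3-O(\sqrt{d\log^3 d})$ and changing at most $\frac{5d}{2}$ edges per step. We give a short proof of their theorem that uses no $2$-lifts. Our graph is a union of $\frac d2$ Hamilton cycles. A new vertex subdivides one edge of each cycle, chosen by a periodic rule derived from the Margulis expander. Regularity and the cost bound are then immediate, and the expansion follows from one expectation calculation. The proof also gives the best possible constants: cost exactly $\frac{3d}{2}$ and edge expansion $(\frac12-o(1))d$.
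\end{abstract}

\section{Introduction}

Expanders are attractive network topologies, and many explicit families are known~\cite{HLW06}. A network such as a datacenter, however, grows after it is built, and each new rack should require little rewiring. This led Dinitz, Schapira, and Valadarsky~\cite{DSV} to ask for explicit $d$-regular expanders of all sizes in which consecutive graphs differ in few edges. They called the largest number of edges changed in one step the \emph{expansion cost}, and proved the following.

\begin{theorem}[\cite{DSV}]\label{thm:dsv}
Let $d\ge6$ be even. There is an explicit sequence of $d$-regular expander multigraphs that starts on $\frac d2+1$ vertices, gains one vertex per step, has edge expansion at least $\frac d3-O(\sqrt{d\log^3d})$ throughout, and has expansion cost at most $\frac{5d}2$.
\end{theorem}

\subsection{Our Results and Techniques}

We prove a stronger statement, whose case $\delta=\frac16$ implies Theorem~\ref{thm:dsv}. Write $[n]=\{0,\dots,n-1\}$.

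\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $K_\delta$ such that, for every even $d\ge 6$, there are explicit $d$-regular loopless multigraphs $G_n$, $n\ge\frac d2+1$, with these properties:
\begin{enumerate}
\item $G_n$ has vertex set $[n]$.
\item The edge expansion of $G_n$ is at least $\max\{(\frac12-\delta)d-K_\delta,\ c\}$, where $c>0$ is an absolute constant.
\item The expansion cost of the sequence is exactly $\frac{3d}2$.
\end{enumerate}
\end{theorem}

We grow each of $\frac d2$ cycles in phases. A phase subdivides every edge of the cycle once, in an order given by one of a constant number of permutations. If the phases chose their permutations independently at random, the cycle would cross every cut often in expectation. We could then take one cycle for each sequence of choices, except that there are too many sequences. But all except a $2^{1-g}$ fraction of the edges are determined by the last $g$ choices. It therefore suffices to take the sequences of period $g$, and their number is constant.

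The proof in~\cite{DSV} starts from the derandomized $2$-lifts of Bilu and Linial~\cite{BL06}. It maintains invariants on edge weights as vertices split, compares each cut with a cut in the next lift, and treats balanced and unbalanced cuts separately. None of these steps is needed here. Beyond the mixing lemma, our only input is the Margulis graph, of which we use only the constant spectral gap. The price is that $K_\delta$ and $1/c$ are enormous, so the gain in edge expansion is an asymptotic one.

\subsection{Related Work}

The problem and the use of doubling phases come from~\cite{DSV}, where it is also shown that $\frac d3$ is tight for the graphs constructed there. Cohen and Cohen~\cite{CC23} obtained strong \emph{spectral} expansion with $O(d)$ edge updates. They also interpolate between a graph and its lift, weighting the intermediate graphs and analyzing their eigenvectors.

Keeping a network as a union of Hamilton cycles, and inserting each new vertex into every cycle, is due to Law and Siu~\cite{LS03}, who choose the positions at random. The Jellyfish topology~\cite{SHPG12} grows in a similar random way. Our construction can be seen as a derandomization of the Law--Siu scheme by the standard method of limited independence. The powering and tensoring in Lemma~\ref{lem:perms} are standard, as is the replacement of vertices by cycles in Section~\ref{sec:small} (see~\cite{HLW06,ASS08}).

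\section{Preliminaries: Expansion and Expanding Permutations}

\noindent{\bf Expansion and Cost:} As in~\cite{DSV}, the graphs $G_n$ may have parallel edges but no loops, and edges are counted with multiplicity. The \emph{edge expansion} $h(G)$ of an $n$-vertex graph is the minimum of $|E(X,\bar X)|/|X|$ over vertex sets with $1\le|X|\le\frac n2$. The \emph{expansion cost} of a sequence is $\max_n|E(G_n)\,\triangle\,E(G_{n+1})|$. \emph{Explicit} means computable in deterministic polynomial time.

\medskip\noindent{\bf Margulis Graphs:} We use the following classical result~\cite{Mar73,GG81,JM87}, in the form of~\cite[Theorem~8.2]{HLW06}.

\begin{theorem}\label{thm:margulis}
For $N\ge1$, let $M$ be the average of the permutation matrices of the eight maps sending $(y,z)\in\Z_N^2$ to $(y\pm2z,z)$, $(y\pm(2z+1),z)$, $(y,z\pm2y)$, $(y,z\pm(2y+1))$. On the vectors orthogonal to the constants, $M$ has norm at most $5\sqrt2/8<1$.
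\end{theorem}

From now on fix an integer $g\ge4$ and put $\eps=2^{-g}$. For Theorem~\ref{thm:dsv} one can take $g=6$.

\begin{lemma}\label{lem:perms}
There is a power of two $r=r(g)$ with the following property. For every power of two $m$ there are explicit permutations $\pi_{m,i}$ of $[m]$, $i\in[r]$, such that $\pi=\pi_{m,i}$ with $i$ uniform satisfies
\begin{enumerate}
\item[(a)] $\E\,|\pi(A)\cap B|\le |A||B|/m+\eps\sqrt{|A||B|}$ for all $A,B\subseteq[m]$;
\item[(b)] $\Pr[\pi(u)\ge t]\le1-t/m+\eps$ for all $u\in[m]$ and all integers $0\le t\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s$ with $(5\sqrt2/8)^s\le\eps$ and let $r=2^{g+1}8^s$. Write $m=TN^2$, with $T\in\{2^g,2^{g+1}\}$ if $m\ge2^g$ and with $N=1$ otherwise. Identify $[m]$ with $\Z_T\times\Z_N^2$ in lexicographic order. Let $\pi$ add a uniform element of $[2^{g+1}]$ to the first coordinate, and apply $s$ independent uniform maps from Theorem~\ref{thm:margulis} to the second.

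The average permutation matrix is $(J/T)\otimes M^s$, where $J$ is the $T\times T$ all-ones matrix. It has norm at most $\eps$ on the vectors orthogonal to the constants, so (a) is the expander mixing lemma~\cite[Lemma~2.5]{HLW06}. The first coordinate of $\pi(u)$ is uniform, so $\Pr[\pi(u)<t]\ge\lfloor t/N^2\rfloor/T$. This equals $t/m$ if $N=1$, and otherwise it is at least $t/m-1/T\ge t/m-\eps$.
\end{proof}

\section{Construction and an Observation}\label{sec:construction}

\noindent{\bf Growing one cycle.} Start with the directed cycle on the single vertex $0$. Phase $j=0,1,\dots$ begins with a directed cycle on $[m]$, where $m=2^j$, and uses a permutation $\pi$ of $[m]$. The vertices $m,\dots,2m-1$ arrive in increasing order, and
\[
\text{vertex $m+\pi(u)$ is inserted immediately after vertex $u$.}
\]
For a word $w=w_0w_1\cdots$ over $[r]$, let phase $j$ use $\pi_{2^j,w_j}$, and let $C_n(w)$ be the cycle at the moment when it has $n$ vertices.

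\medskip\noindent{\bf The graphs.} Call $w$ \emph{periodic} if $w_{j+g}=w_j$ for all $j$. There are $K=r^g$ periodic words. Choose $\frac d2$ words by running through the list of periodic words repeatedly. For $n\ge\frac d2+1$, let $G_n$ be the multigraph union of the corresponding cycles $C_n(w)$, with directions ignored. As a union of $\frac d2$ Hamilton cycles, $G_n$ is $d$-regular and loopless. It is computed with $O(dn)$ evaluations of the permutations.

\medskip
The one structural fact we need is that a cycle nearly forgets its early phases.

\begin{lemma}\label{lem:forget}
Let $2^j<n\le2^{j+1}$ with $j\ge g$, and let $W=[2^{j+1-g}]$. The arcs of $C_n(w)$ with head in $W$ form a matching. The set of all other arcs depends only on the $g$ letters $w_{j+1-g},\dots,w_j$.
\end{lemma}

\begin{proof}
Deleting the arcs with head in $W$ leaves one path starting at each $u\in W$. When phase $j+1-g$ begins, this path is just $u$. From then on the insertion rule grows the paths without reference to the order in which they are joined, which proves the second claim. Phase $j+1-g$ has been completed, so every path has at least two vertices. Each deleted arc joins the last vertex of a path to the first vertex of a path, so these arcs are disjoint.
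\end{proof}

\section{Analysis: Cost and Expansion}

\begin{theorem}\label{thm:cost}
The expansion cost of the sequence $(G_n)$ is $\frac{3d}2$.
\end{theorem}

\begin{proof}
In each of the $\frac d2$ cycles, a step deletes one edge and adds two edges at the new vertex.
\end{proof}

\subsection{Edge Expansion}

\begin{theorem}\label{thm:expansion}
$h(G_n)\ge(\frac12-7\eps)d-K$ for every $n\ge\frac d2+1$.
\end{theorem}

For $X\subseteq[n]$, let $I_n(X)$ be the number of arcs of $C_n(w)$ with both ends in $X$. Then $I_n(X)\le|X|$, and exactly $2|X|-2I_n(X)$ arcs cross the cut $(X,\bar X)$. We bound the average of $I_n(X)$, first over all words and then over periodic words.

\begin{lemma}\label{lem:independent}
If the letters of $w$ are independent and uniform, then every $X\subseteq[n]$ of size $x$ satisfies $\E\,I_n(X)\le x^2/n+3\eps x$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Otherwise write $n=m+t$ with $m=2^j$ and $1\le t\le m$. Let $A=X\cap[m]$ and $B=\{v\in[t]:m+v\in X\}$ have sizes $a$ and $b$, so that $x=a+b$. Let $\sigma$ be the successor map of $C_m(w)$, and let $\pi$ be the permutation used in phase $j$, which is independent of $\sigma$.

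The arc $u\to\sigma(u)$ survives in $C_n(w)$ if $\pi(u)\ge t$, and otherwise has become $u\to m+\pi(u)\to\sigma(u)$. Hence
\[
I_n(X)=\bigl|\{u\in A:\sigma(u)\in A,\ \pi(u)\ge t\}\bigr|+|\pi(A)\cap B|+|\pi(\sigma^{-1}(A))\cap B|.
\]
Put $q=\max_u\Pr[\pi(u)\ge t]$. Average first over $\pi$, using Lemma~\ref{lem:perms}(a) twice and $2\sqrt{ab}\le x$, and then over $\sigma$. This gives
\begin{equation}\label{eq:step}
\E\,I_n(X)\le q\,\E\,I_m(A)+\frac{2ab}m+\eps x.
\end{equation}

At the end of a phase we have $t=m$ and $q=0$, so the right side is at most $x^2/n+\eps x$. Applying this to the preceding phase shows that $\E\,I_m(A)\le a^2/m+\eps a$; for $m=1$ this bound is trivial. Now let $p=t/m$, so that $n=(1+p)m$ and, by Lemma~\ref{lem:perms}(b), $q\le1-p+\eps$. Since $I_m(A)\le a$, the first term on the right of~\eqref{eq:step} is at most $(1-p)a^2/m+2\eps a$. Therefore
\[
\E\,I_n(X)\le\frac{(1-p)a^2+2ab}{m}+3\eps x=\frac{(a+b)^2-(pa-b)^2}{n}+3\eps x\le\frac{x^2}n+3\eps x.\qedhere
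\]
\end{proof}

\begin{lemma}\label{lem:periodic}
If $w$ is a uniform periodic word, then every $X\subseteq[n]$ of size $1\le x\le\frac n2$ satisfies $\E\,I_n(X)\le(\frac12+7\eps)x$.
\end{lemma}

\begin{proof}
Let $2^j<n\le2^{j+1}$. Any $g$ consecutive letters of $w$ are independent and uniform, so for $j<g$ Lemma~\ref{lem:independent} applies directly. For $j\ge g$, take $W$ from Lemma~\ref{lem:forget} and note that $|W|\le2\eps n$. The arcs with head outside $W$ are distributed exactly as they are for a word with independent letters. They therefore contribute at most $x^2/n+3\eps x$ to $\E\,I_n(X)$.

The remaining arcs form a matching of size $|W|$, so at most $\min\{2\eps n,\frac x2\}$ of them lie inside $X$. A minimum is at most any weighted average, so
\[
\min\Bigl\{2\eps n,\frac x2\Bigr\}\le\frac{2x}n\cdot2\eps n+\Bigl(1-\frac{2x}n\Bigr)\frac x2=4\eps x+\frac x2-\frac{x^2}n.
\]
Adding the two contributions proves the lemma.
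\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $1\le|X|\le\frac n2$. By Lemma~\ref{lem:periodic}, the cycles of the $K$ periodic words together have at least $K(1-14\eps)|X|$ edges across $(X,\bar X)$. The graph $G_n$ contains $\lfloor d/(2K)\rfloor$ full copies of this collection, and $0<1-14\eps<1$. Thus $h(G_n)\ge(\frac d2-K)(1-14\eps)\ge(\frac12-7\eps)d-K$.
\end{proof}

With $g=6$ we get $h(G_n)\ge\frac{25}{64}d-O(1)\ge\frac d3-O(1)$, so all the bounds stated in Theorem~\ref{thm:dsv} are now proved. Letting $g$ grow slowly with $d$ gives $h(G_n)\ge(\frac12-o(1))d$.

\medskip\noindent{\bf Tightness.} Neither constant can be improved by any construction. As noted in~\cite{DSV}, a new vertex forces $d$ insertions and $\frac d2$ deletions. In a loopless $d$-regular multigraph, a uniform set $X$ of size $\lfloor n/2\rfloor$ has $\E\,|E(X,\bar X)|/|X|=d\lceil n/2\rceil/(n-1)$, which tends to $\frac d2$.

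\section{Small Degrees}\label{sec:small}

Theorem~\ref{thm:expansion}, like the expansion bound in~\cite{DSV}, says nothing when $d$ is below some constant. To obtain expanders for every even $d\ge6$, we show that three cycles suffice for constant expansion.

Take $r$ and $\pi_{\ell,i}$ from Lemma~\ref{lem:perms} with $g=6$. Grow three cycles as in Section~\ref{sec:construction}, with the following permutations. In a phase with $m<r$, all three use the identity. Otherwise put $\ell=m/r$, identify $[m]$ with $[\ell]\times\Z_r$, and let the three permutations send $(y,i)$ to
\[
(y,i),\qquad(y,i+1),\qquad(\pi_{\ell,i}(y),i),
\]
respectively. Let $G'_n$ be the union of the three cycles when they have $n$ vertices.

\begin{lemma}\label{lem:small}
$h(G'_n)\ge1/(37r)$ for every $n\ge2$.
\end{lemma}

\begin{proof}
For $n<2r$ this holds because $G'_n$ is connected. Otherwise let $m\ge r$ be the power of two with $2m\le n<4m$. Let $H\subseteq G'_{2m}$ consist of the three matchings $\{\{u,m+\pi(u)\}:u\in[m]\}$. The first two matchings form $\ell$ disjoint cycles of length $2r$, one for each $y\in[\ell]$, which we call \emph{rings}. The third has, for each $y$ and $i$, an edge from ring $y$ to ring $\pi_{\ell,i}(y)$.

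Fix a cut of $G'_n$ with $e$ edges. The edges of $H$ persist in $G'_n$, possibly subdivided, as edge-disjoint paths. So at most $e$ of them cross the cut, and at most $e$ rings meet both sides. Let $X$ be a side with $|X\cap[2m]|\le m$, and let $Y\subseteq[\ell]$ index the rings contained in $X$. Then $|Y|\le\ell/2$. By Lemma~\ref{lem:perms}(a) with $A=B=Y$, at least $r|Y|/4$ edges of the third matching lead from a ring in $Y$ to a ring outside $Y$. Each of them crosses the cut or leads to a ring that meets both sides. Hence $r|Y|/4\le e+re$, so $|Y|\le8e$ and $|X\cap[2m]|\le2r(|Y|+e)\le18re$.

Finally, the first cycle joins each vertex $v\ge2m$ to $v-2m$. Thus $|X|\le2|X\cap[2m]|+e\le37re$, which also bounds the smaller side of the cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $g\ge4$ with $7\eps\le\delta$. Use the three cycles above together with $\frac d2-3$ cycles of periodic words, chosen as in Section~\ref{sec:construction}. Regularity, explicitness and Theorem~\ref{thm:cost} are unaffected. The proof of Theorem~\ref{thm:expansion} gives edge expansion at least $(\frac12-\delta)d-K-3$, and Lemma~\ref{lem:small} gives the absolute lower bound $c$.
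\end{proof}

\section{Open Questions}

\noindent{\bf The Error Term.} Our constant $K$ is $2^{O(g^2)}$. We made no attempt to optimize it, and for $g=6$ the proof gives $K=2^{654}$. Can an explicit sequence of cost $\frac{3d}2$ have edge expansion $\frac d2-O(\sqrt d)$?

\medskip\noindent{\bf Simple Graphs.} Our cycles share edges, so we use parallel edges, as does~\cite{DSV}. Can the cycles be kept edge-disjoint for all large $n$?

\begin{thebibliography}{99}

\bibitem{ASS08} N.~Alon, O.~Schwartz, and A.~Shapira. An elementary construction of constant-degree expanders. \emph{Combin. Probab. Comput.} 17, 2008.

\bibitem{BL06} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26, 2006.

\bibitem{CC23} G.~Cohen and I.~Cohen. Spectral expanding expanders. In \emph{Computational Complexity Conference (CCC)}, 2023. ECCC TR22-154.

\bibitem{DSV} M.~Dinitz, M.~Schapira, and A.~Valadarsky. Explicit expanding expanders. \emph{Algorithmica} 78, 2017. arXiv:1507.01196.

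\bibitem{GG81} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.} 22, 1981.

\bibitem{HLW06} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.

\bibitem{JM87} S.~Jimbo and A.~Maruoka. Expanders obtained from affine transformations. \emph{Combinatorica} 7, 1987.

\bibitem{LS03} C.~Law and K.-Y.~Siu. Distributed construction of random expander networks. In \emph{IEEE INFOCOM}, 2003.

\bibitem{Mar73} G.~A.~Margulis. Explicit constructions of concentrators. \emph{Problemy Peredachi Informatsii} 9, 1973.

\bibitem{SHPG12} A.~Singla, C.-Y.~Hong, L.~Popa, and P.~B.~Godfrey. Jellyfish: Networking data centers randomly. In \emph{NSDI}, 2012.

\end{thebibliography}

\end{document}
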